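# A short proof of the 3/2-approximation for stable matching with critical edges, thresholds and matroid constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Csáji gave a 3/2-approximation for maximum stable matching in a model that combines ties, free edges, improvement thresholds, critical vertices, critical edges and matroid constraints. We give a much shorter proof, directly for arbitrary matroids. One formula defines the auxiliary instance, and the ratio follows by counting the elements of two greedy bases. The proof needs no alternating paths, Hall's theorem, matroid minors or basis exchange theorem, and it has no case analysis on which vertices or edges are critical. It also covers arbitrary nonnegative integer weights in place of critical vertices, and any finite set of thresholds per edge.

## 1. Introduction

### 1.1 The model

Let $(V_1,V_2;E)$ be a bipartite multigraph. Each vertex $v$ has a matroid on its set $E(v)$ of incident edges, a valuation $p_v:E(v)\to\mathbb R_{\ge0}$, and a real number $p_v(\emptyset)\le 0$. For each *side* $k\in\{1,2\}$, let $\mathcal I_k$ be the family of independent sets of the direct sum of the matroids of $V_k$. Sets in $\mathcal I_1\cap\mathcal I_2$ are *feasible*. If all vertex matroids are uniform of rank one, the feasible sets are the matchings.

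Each edge $e$ has a weight $c(e)\in\mathbb Z_{\ge0}$ and a finite set $T(e)\subseteq\mathbb R_{>0}^2$ of *threshold pairs*. A feasible set of maximum weight is *critical*.

Let $N$ be critical, and let $e\notin N$ have ends $v_1\in V_1$ and $v_2\in V_2$. A *swap* for $e$ is a pair $(f_1,f_2)$ such that
$$f_k\in (N\cap E(v_k))\cup\{\emptyset\}\quad\text{and}\quad N-f_k+e\in\mathcal I_k\qquad(k=1,2).$$
Here $f_k=\emptyset$ means that nothing is removed, and $c(\emptyset)=0$. Since edges may be parallel, $f_1$ and $f_2$ may be the same edge. The set $N-f_1-f_2+e$ is feasible, so
$$c(e)\le c(\{f_1,f_2\}),\quad\text{with equality if and only if } N-f_1-f_2+e\text{ is critical.}\tag{1}$$

The edge $e$ *blocks* $N$ if there are a swap $(f_1,f_2)$ and a pair $(d_1,d_2)\in T(e)$ such that $N-f_1-f_2+e$ is critical and
$$p_{v_k}(e)-d_k\ \ge\ p_{v_k}(f_k)\qquad(k=1,2).\tag{2}$$
A set is *stable* if it is critical and no edge blocks it.

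**Csáji's $c\gamma$-stability** [1] is a special case. There one is given critical vertices $C$, critical edges $E_c$, and numbers $0<\gamma_e^v<\delta_e^v$. Take
$$c(e)=\begin{cases}|\{v_1,v_2\}\cap C|&\text{if }e\in E_c,\\0&\text{otherwise,}\end{cases}
\qquad T(e)=\{(\gamma_e^{v_1},\delta_e^{v_2}),\ (\delta_e^{v_1},\gamma_e^{v_2})\}.\tag{3}$$
A pair with an infinite entry can never satisfy (2) and is omitted. In particular, a free edge has $T(e)=\emptyset$.

Finding a largest stable set under (3) is called Max-$c\gamma$-SMTI for matchings and Max-$c\gamma$-Kernel for general matroids. Let $s$ and $t$ be the sums of the ranks of the critical vertices in $V_1$ and $V_2$, respectively.

### 1.2 Previous results

For stable marriage with ties, the ratio 3/2 is due to McDermid [2], and Király [3] and Paluch [4] attained it in linear time. Askalidis et al. [5] obtained it for strict preferences with free edges, and showed that it is optimal there under the Unique Games Conjecture. Nasre, Nimbhorkar and Ranjan [6] obtained it for ties with critical vertices.

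Yokoi [7] recast Király's algorithm as a stable matching computation on copies of the edges. She handled laminar constraints of nesting depth $h$ in time $O(h|E|^2)$. Csáji, Király and Yokoi [8] extended the ratio to all matroids by proving a new exchange theorem for ordered matroids.

Csáji [1, Theorems 2 and 4] proved the ratio 3/2 for Max-$c\gamma$-SMTI and Max-$c\gamma$-Kernel. This is the simplest proof of these results that we know. The journal version is [9]; we have not consulted its full text, and our comparisons refer to [1].

### 1.3 The theorem and what is new

**Theorem.** *Let $K$ be an integer larger than the number of positive-weight edges in every feasible set, and put*
$$n=\sum_{e\in E}(Kc(e)+1)(|T(e)|+2).$$
*One can find a stable set $M$ such that $|N|\le\frac32|M|$ for every stable set $N$. The running time is $O(n)$ for matchings, and $O(n^2)$ for arbitrary matroids given by independence oracles. It is $O(hn)$ for laminar matroids of nesting depth at most $h$, where $h\ge1$.*

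Under (3), every positive-weight edge has a critical end. We may therefore take $K=s+t+1$, which gives $n\le4(2K+1)|E|$. This yields the results of [1].

**Corollary.** *Max-$c\gamma$-SMTI has a 3/2-approximation in time $O((s+t+1)|E|)$. Max-$c\gamma$-Kernel has one in time $O((s+t+1)^2|E|^2)$, and in time $O((s+t+1)|E|)$ for vertex capacities and other laminar matroids of bounded depth.*

Two comments on the running times are in order.

- Both [1] and this paper need the numbers $p_v(e)$, $p_v(e)-\gamma_e^v$ and $p_v(e)-\delta_e^v$ in sorted order at each vertex. As in [1], this one sorting step is not counted.
- In [1] the laminar bound is stated without a restriction on depth. It rests on the assertion, not proved there, that Fleiner's kernel algorithm takes linear time on laminar matroids. Our auxiliary instance is also laminar and satisfies the same size bound, so that assertion gives the same running time here. We prove the assertion for bounded depth. For unbounded depth we prove only $O(hn)$.

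The contribution is the simpler proof.

| Step | Proof in [1] for matroids | This paper |
|---|---|---|
| Auxiliary instance | $s+t+20$ types of copies in two hand-interleaved orders | One formula, (4) |
| Criticality | Vertex cloning, Hall's theorem, induction along an alternating path | One double count |
| Stability | Cases on which edges and vertices are critical | One undominated copy |
| Ratio | Matroid minors, the exchange theorem of [8], and the cases again | Counting two greedy bases |

The new ingredients are the uniform construction in Section 3 and the count in Lemma 3. That count also removes the need for the exchange theorem when there are no critical vertices. General sets $T(e)$ cover the many-threshold extension sketched in the remarks of [1].

Several ideas are borrowed. Copying edges comes from [3, 7], and subtracting thresholds from valuations comes from [1, 8]. Splitting an edge's weight between its ends is the classical idea behind weight splitting and auction algorithms [10, 11]. Lemma 1 is a form of their approximate complementary slackness argument. Huang and Kobayashi [12] recently related such auctions to matroid kernels.

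## 2. Kernels

We use three textbook facts about matroids.

- **(F1)** If a set $Z$ spans every element of an independent set $I$, then $|I|\le|Z|$.
- **(F2)** If $I$ is independent and $I+e$ is not, then $I+e$ contains a unique circuit. Deleting any element of this circuit from $I+e$ leaves an independent set.

Suppose the ground set has a total order $\succ$, where larger means better. A set $Z$ *dominates* an element $x$ if $\{z\in Z:z\succeq x\}$ spans $x$. Let $\operatorname{Gr}(Y)$ be the set of elements of $Y$ that are not spanned by the strictly better elements of $Y$.

- **(F3)** $\operatorname{Gr}(Y)$ is the output of the greedy algorithm on $Y$. It is a basis of $Y$ and dominates every element of $Y$.

Now take two matroids on a common ground set $E^*$, with total orders $\succ_1$ and $\succ_2$. A *kernel* is a common independent set that dominates each element of $E^*$ on at least one of the two sides. For matchings, a kernel is an ordinary stable matching.

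The following standard result is also the subroutine used in [1, 7, 8]. We include its proof for completeness.

**Proposition** (Fleiner [13]). *A kernel exists and can be found with $O(|E^*|^2)$ independence tests and other operations.*

*Proof.* Start with $R=\emptyset$. In each round, compute $P=\operatorname{Gr}_1(E^*\setminus R)$ and $X=\operatorname{Gr}_2(P)$, and add $P\setminus X$ to $R$. Stop when $X=P$. There are at most $|E^*|+1$ rounds, each consisting of two greedy scans.

Deleting other elements cannot make an element spanned by better ones, so each $X$ is contained in the next $P$. On side 2, the next $X$ therefore dominates the old $X$, and hence everything that the old $X$ dominated. It also dominates the elements newly added to $R$. By induction, the final $X$ dominates all of $R$ on side 2. Since it equals $P$, it is independent on both sides and dominates all of $E^*\setminus R$ on side 1. ∎

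## 3. The algorithm

A *copy* of an edge $e$ with ends $v_1,v_2$ is a tuple $x=(e;\ell_1,\ell_2;d_1,d_2)$ with
$$\ell_1,\ell_2\in\mathbb Z_{\ge0},\qquad \ell_1+\ell_2=Kc(e),\qquad (d_1,d_2)\in T(e)\cup\{(0,\infty),(\infty,0)\}.$$
We call $\ell_k$ its *level* and $d_k$ its *discount* on side $k$. Let $E^*$ be the set of all $n$ copies. In both matroids, make the copies of each edge parallel. That is, a set of copies is independent on side $k$ if its edges are distinct and form a set in $\mathcal I_k$.

Side $k$ ranks copies lexicographically by
$$\operatorname{val}_k(x)=\bigl(\ell_k,\ p_{v_k}(e)-d_k\bigr),\tag{4}$$
with larger values preferred. **Ties go to the larger discount $d_k$**, and any remaining ties are broken arbitrarily. This defines $\succ_k$. One may think of the two ends as sharing $Kc(e)$ units of money and caring about money first.

> **Algorithm.** Compute a kernel $X$ of $E^*$. Output the set $M$ of edges that have a copy in $X$.

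The set $M$ is feasible and $|M|=|X|$.

## 4. Analysis

**Lemma 1.** *$M$ is critical.*

*Proof.* Let $N$ be feasible. We show that $c(N)\le c(M)$. We may delete the zero-weight edges of $N$, so that $|N|<K$. Let $X_{k,\ell}$ be the set of copies in $X$ whose level on side $k$ is at least $\ell$.

For each $e\in N$ there are $Kc(e)-1$ splits $Kc(e)=\ell_1+\ell_2$ with $\ell_1,\ell_2\ge1$. For each split, the copy $(e;\ell_1,\ell_2;0,\infty)$ is dominated on some side $k$, so it is spanned there by $X_{k,\ell_k}$. Charge this copy to the pair $(k,\ell_k)$.

The copies charged to a fixed pair $(k,\ell)$ belong to distinct edges of $N$, so they are independent. By (F1), there are at most $|X_{k,\ell}|$ of them. Hence
$$Kc(N)-|N|\ \le\ \sum_{k=1}^2\sum_{\ell\ge1}|X_{k,\ell}|\ =\ Kc(M),$$
where the equality holds because each copy in $X$ is counted $\ell_1+\ell_2$ times. Thus $c(N)<c(M)+1$, and the weights are integers. ∎

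**Lemma 2.** *No edge blocks $M$.*

*Proof.* Suppose $e$ blocks $M$ with swap $(f_1,f_2)$ and pair $(d_1,d_2)\in T(e)$. If $f_k\ne\emptyset$, let $y_k$ be its copy in $X$, and let $j_k$ be the level of $y_k$ on side $k$. If $f_k=\emptyset$, put $j_k=0$. Then
$$j_1+j_2\le Kc(\{f_1,f_2\})=Kc(e).$$
The inequality holds even when $f_1$ and $f_2$ are the same edge, since $j_1,j_2$ are then the two levels of one copy. The equality is (1). So there is a copy $x=(e;\ell_1,\ell_2;d_1,d_2)$ with $\ell_1\ge j_1$ and $\ell_2\ge j_2$.

If $f_k\neq\emptyset$, then (2) gives
$$\operatorname{val}_k(x)\ \ge\ (j_k,\,p_{v_k}(f_k))\ \ge\ \operatorname{val}_k(y_k).$$
If equality holds throughout, then $y_k$ has discount $0$ on side $k$, and $x$ wins the tie because $d_k>0$. So $x\succ_k y_k$.

Thus, on each side $k$, the members of $X$ that are at least as good as $x$ are copies of edges of $M-f_k$. They do not span $x$, since $e\notin M$ and $M-f_k+e\in\mathcal I_k$. So $x$ is dominated on neither side, a contradiction. ∎

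**Lemma 3.** *Every stable set $N$ satisfies $2|N|\le3|M|$.*

*Proof.* For an edge $f$, let $\operatorname{top}_k(f)$ be its best copy on side $k$. This is the copy with level $Kc(f)$ and discount $0$ on that side. Note that $\operatorname{top}_1(f)\ne\operatorname{top}_2(f)$. Put
$$N_k=\{\operatorname{top}_k(f):f\in N\},\qquad Y_k=\{y\in N_k\cup X:\operatorname{val}_k(y)\ge(0,0)\},\qquad B_k=\operatorname{Gr}_k(Y_k).$$
The set $N_k$ is independent on both sides and is contained in $Y_k$. Hence $|B_k|\ge|N|$. We prove two claims:

- **(a)** $|B_k\setminus X|\le|X|$ for $k=1,2$.
- **(b)** No element of $X$ lies in both $B_1$ and $B_2$.

Together they give
$$2|N|\ \le\ |B_1\setminus X|+|B_2\setminus X|+\bigl(|B_1\cap X|+|B_2\cap X|\bigr)\ \le\ 3|X|=3|M|.$$

*Proof of (a).* Let $z\in B_k\setminus X$. All members of $X$ that are better than $z$ on side $k$ lie in $Y_k$. Since $z\in\operatorname{Gr}_k(Y_k)$, they do not span $z$. So $X$ does not dominate $z$ on side $k$, and must span $z$ on the other side. The set $B_k\setminus X\subseteq N_k$ is independent on that other side, so (F1) gives (a).

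*Proof of (b).* Suppose $x=(e;\ell_1,\ell_2;d_1,d_2)$ lies in $X\cap B_1\cap B_2$. We show that $e$ blocks $N$.

For some $k$ we have $x\ne\operatorname{top}_k(e)$. This better copy spans $x$, so it cannot lie in $Y_k$. Hence $e\notin N$.

Define $f_k$ for each side $k$ as follows. If $N+e\in\mathcal I_k$, put $f_k=\emptyset$. Otherwise consider the circuit in $N+e$, which contains $e$ and lies in $E(v_k)$. The top copies of its other edges lie in $Y_k$ and span $x$. Since $x\in B_k$, one of these edges $f_k$ satisfies $x\succ_k\operatorname{top}_k(f_k)$.

By (F2), $(f_1,f_2)$ is a swap. Moreover,
$$(\ell_k,\ p_{v_k}(e)-d_k)\ \ge\ (Kc(f_k),\ p_{v_k}(f_k))\qquad(k=1,2),\tag{5}$$
where for $f_k=\emptyset$ we use $\operatorname{val}_k(x)\ge(0,0)$ and $p_{v_k}(\emptyset)\le0$. Adding the first coordinates and applying (1), we get
$$Kc(e)=\ell_1+\ell_2\ \ge\ Kc(f_1)+Kc(f_2)\ \ge\ Kc(\{f_1,f_2\})\ \ge\ Kc(e).$$
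So equality holds throughout. Thus $N-f_1-f_2+e$ is critical, and $\ell_k=Kc(f_k)$ for both $k$.

The second coordinates in (5) now give (2). In particular, both discounts are finite, so $(d_1,d_2)\in T(e)$. Therefore $e$ blocks $N$, a contradiction. ∎

**Proof of the Theorem.** Lemmas 1–3 give stability and the ratio. It remains to bound the running time.

Since the matroids are direct sums, only comparisons between copies at a common vertex matter. At each vertex, take the pairs (edge, discount pair) sorted by discounted valuation, with the stated tie rule. Distribute their copies, in this order, into buckets by level. This builds all preference lists in $O(n)$ time.

A kernel is then found in $O(n)$ time for matchings by the Gale–Shapley algorithm [14], and in $O(n^2)$ time in general by the Proposition. The appendix gives an $O(hn)$ implementation for laminar matroids. ∎

## Appendix. The kernel subroutine for laminar matroids

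This appendix concerns only the implementation of Fleiner's algorithm, which [1] treats as a black box.

A laminar matroid is given by quotas $q_S$ on a laminar family of sets $S$. Replace each set by the set of all copies of its edges. For each edge, add the set of its copies with quota 1. If a set is repeated, keep its smallest quota. On each side, the resulting laminar family defines the matroid on $E^*$, and every copy lies in at most $h+1$ sets.

In the algorithm of Section 2, side 1 maintains $\operatorname{Gr}_1(E^*\setminus R)$ under deletions. Let $Q=P\cup R$ be the set of all copies that have appeared in some $P$ so far. On side 2, the set $X\subseteq Q$ is independent and dominates $Q$, so $X=\operatorname{Gr}_2(Q)$. Thus side 2 maintains a greedy basis under insertions. The two sides need only pass their changes to each other. It therefore suffices to maintain $\operatorname{Gr}(A)$ in total time $O(hn)$ when $A$ only shrinks or only grows.

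For a set $S$ of the family, let $B(S)$ be the greedy basis of $A\cap S$ under the quotas of $S$ and its subsets. The *candidates* of $S$ are the elements of the sets $B(S')$, where $S'$ ranges over the children of $S$. If $S$ is minimal, its candidates are all elements of $A\cap S$. Imposing the quota $q_S$ is a truncation, so $B(S)$ consists of the $q_S$ best candidates, or all of them if there are fewer. The set $\operatorname{Gr}(A)$ is the union of $B(S)$ over the maximal sets $S$.

Store each $S$ as a sorted list, best first, with its candidates marked and each entry linked to its place in the parent's list. Keep a pointer to the end of the shortest prefix containing $q_S$ candidates, or to the end of the list if there is no such prefix. Also keep the number of candidates up to the pointer.

The number of candidates in any prefix equals the rank of the part of $A$ in that prefix, under the quotas of the proper subsets of $S$. This rank is monotone in $A$. So the pointer moves in only one direction, and makes at most $|S|$ moves in total.

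One insertion into or deletion from $A$ adds at most one element to a greedy basis and removes at most one. It can therefore be processed bottom-up through the at most $h+1$ sets containing the element, in constant time per set plus pointer moves. There are at most $n$ updates, and $\sum_S|S|\le(h+1)n$. The total time, including initialization, is $O(hn)$. ∎
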